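# A direct proof of the shape derivative formula for a transmission problem with contact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurençot and Walker proved piecewise $H^2$-regularity, and computed the shape derivative of the Dirichlet energy, for a transmission problem beneath an $H^2$ graph that may touch the interface. We give a short proof of these results under the same hypotheses. Regularity comes from applying the Lax–Milgram lemma to the vertical flux. The shape derivative and its continuity come from Green's formula on the intersection of two domains. No elliptic regularity theorem is used, and contact is not a separate case. We also obtain a remainder estimate that is uniform up to contact.

## 1. The theorem

Let $L,H,d>0$, $D=(-L,L)$ and $z_0=-H-d$. Put
$$
\bar S=\{u\in H^2(D)\cap H^1_0(D):u\ge -H\},\qquad S=\{u\in\bar S:u>-H\},
$$
and $\bar S_\kappa=\{u\in \bar S:\|u\|_{H^2(D)}\le\kappa\}$. We write $\|\cdot\|_p$ for the norm of $L^p(D)$. For a Lipschitz function $u\ge -H$ on $D$, let
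$$
\Omega(u)=\{(x,z):x\in D,\ z_0<z<u(x)\},
$$
$$
\Omega_1=D\times(z_0,-H),\qquad \Omega_2(u)=\Omega(u)\cap\{z>-H\}.
$$
The domain $\Omega(u)$ is Lipschitz. Its upper part $\Omega_2(u)$ may have cusps and infinitely many components.

Let $\sigma=\sigma_1$ for $z<-H$ and $\sigma=\sigma_2$ for $z\ge -H$, where $\sigma_1\in C^2(\overline{\Omega_1})$ is positive and $\sigma_2$ is a positive constant. The boundary data are given by
$$
h_1\in C^2\big(\bar D\times[z_0,-H]\times[-H,\infty)\big),\qquad h_2\in C^2\big(\bar D\times[-H,\infty)^2\big).
$$
These are functions of $(x,z,w)$ satisfying
$$
h_1=h_2,\qquad \sigma_1\partial_zh_1=\sigma_2\partial_zh_2\qquad\text{at }z=-H. \tag{1}
$$
Set $h_u(x,z)=h_i(x,z,u(x))$, with $i=1$ below the line $z=-H$ and $i=2$ above it. The potential $\psi_u$ and its energy are defined by
$$
\psi_u\in h_u+H^1_0(\Omega(u)),\qquad \operatorname{div}(\sigma\nabla\psi_u)=0\ \text{ weakly in }\Omega(u), \tag{2}
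$$
$$
J(u)=\frac12\int_{\Omega(u)}\sigma|\nabla\psi_u|^2 .
$$
The restrictions of $\psi_u$ to $\Omega_1$ and $\Omega_2(u)$ are denoted by $\psi_{u,1}$ and $\psi_{u,2}$.

Abbreviate the top and bottom data by
$$
k(x,w)=h_2(x,w,w),\qquad \ell(x,w)=h_1(x,z_0,w),
$$
so that $k_x=\partial_xh_2$ and $k_w=\partial_zh_2+\partial_wh_2$. Part (A) below gives meaning to the functions
$$
q_u(x)=\begin{cases}\partial_z\psi_{u,2}(x,u(x))&\text{if }u(x)>-H,\\[2pt] \sigma_2^{-1}(\sigma_1\partial_z\psi_{u,1})(x,-H)&\text{if }u(x)=-H,\end{cases}
$$
$$
\mathfrak g(u)=\frac{\sigma_2}{2}\,(1+u'^2)\,\big(q_u-k_w(\cdot,u)\big)^2,
$$
$$
G(u)=-\mathfrak g(u)+\frac{\sigma_2}2\,(k_x^2+k_w^2)(\cdot,u)-\ell_w(\cdot,u)\,(\sigma_1\partial_z\psi_{u,1})(\cdot,z_0).
$$
Since $u'=0$ wherever $u=-H$, this $\mathfrak g$ is the function of the same name in [LW1].

**Theorem.**

**(A)** *For every $u\in\bar S$, problem (2) has a unique solution. For $u\in\bar S_\kappa$,*
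$$
\|\psi_u\|_{H^1(\Omega(u))}+\|\sigma\partial_z\psi_u\|_{H^1(\Omega(u))}+\|\psi_{u,1}\|_{H^2(\Omega_1)}+\|\psi_{u,2}\|_{H^2(\Omega_2(u))}\le C(\kappa).
$$
*The solution is strong: the equation holds a.e., and neither $\psi_u$ nor $\sigma\partial_z\psi_u$ jumps across the interface $\Omega(u)\cap\{z=-H\}$.*

**(B)** *The energy $J$ is continuously Fréchet differentiable on $S$ for the $H^2(D)$-topology, with $J'(u)\theta=\int_DG(u)\theta\,dx$.*

**(C)** *For all $u,w\in\bar S$,*
$$
\lim_{t\to0^+}\frac{J(u+t(w-u))-J(u)}{t}=\int_DG(u)(w-u)\,dx .
$$
*The map $\mathfrak g:\bar S\to L^p(D)$ is continuous for every $p\in[1,\infty)$.*

**(D)** *For all $u,v\in\bar S_\kappa$ and $p\in[1,\infty)$,*
$$
\Big|J(v)-J(u)-\int_DG(u)(v-u)\,dx\Big|\le C(\kappa)\,\|v-u\|_\infty^{4/3}, \tag{3}
$$
$$
\|\mathfrak g(v)-\mathfrak g(u)\|_p+\|G(v)-G(u)\|_p\le C(\kappa,p)\,\|v-u\|_\infty^{1/(6p)}. \tag{4}
$$

### Previous work

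Parts (A), (B) and, for $w\in S$, (C) are the main results of Laurençot and Walker [LW1, Theorems 1.1, 1.3 and 1.4]. Their proof has five stages.

1. Lemrabet's regularity theorem for transmission problems [Le] handles $W^{2,\infty}$ graphs without contact.
2. Uniform estimates for such graphs are obtained by flattening, an identity of Grisvard [Gr], and fractional trace inequalities.
3. General graphs are reached by $\Gamma$-convergence, using Šverák's theorem [Šv].
4. Convergence of the traces of $\partial_z\psi_u$ is proved separately near and away from the contact set.
5. The derivative on $S$ is computed with a domain transformation and the implicit function theorem. A further limit extends it to $\bar S$.

Their later papers [LW2, LW3] treat a curved interface by essentially the same scheme. I know of no simpler proof of (A)–(C) in the literature.

### What is new

We replace these five stages by two arguments, each valid directly on all of $\bar S$.

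* In Section 3 we construct the flux in $H^1$, as the solution of a coercive problem, and recover the potential by vertical integration. This gives regularity and the uniform bound together.
* In Section 4 we apply Green's formula on $\Omega(u)\cap\Omega(v)$. For $\psi_v-\psi_u$ it gives stability of the traces. For $\psi_v+\psi_u$ it gives the derivative.

The only tools are the Lax–Milgram lemma and basic properties of $H^1$ on Lipschitz domains. Part (D) and the directions $w\in\bar S\setminus S$ in (C) are not in [LW1]. We do not claim that the exponents in (D) are optimal.

Several underlying ideas are known. The pair $(\partial_x\psi,\sigma\partial_z\psi)$ is the natural unknown in the theory of laminates [CKV, DX], and the flux is also used in [LW1]. Our coercivity estimate is a weak-form counterpart of the second-derivative identities in [Gr, LW1]. Encoding an oblique boundary condition by a Jacobian term in a bilinear form is a classical device. Comparing two domains by Green's formula goes back to Hadamard [Ha]; see [KT] for remainder estimates in his eigenvalue formula on nonsmooth domains.

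## 2. Conventions

Dividing $\sigma$ by $\sigma_2$ leaves (1), $\psi_u$ and $q_u$ unchanged, and divides $J$, $\mathfrak g$ and $G$ by $\sigma_2$. **We therefore assume $\sigma_2=1$.** Constants $C$ depend only on $\kappa$ and the fixed data.

Put $a=1/\sigma$. Since the interface is horizontal, $\sigma$ and $a$ are Lipschitz in $x$, uniformly in $z$. Thus $\sigma_x$ and $a_x$ are bounded, and the product rule holds for $x$-derivatives.

Let $m\ge-H$ be Lipschitz and let $\phi\in H^1(\Omega(m))$ be scalar or vector valued. We use the representative of $\phi$ that is absolutely continuous on almost every vertical segment. Its endpoint values are the traces on the top and bottom. Put
$$
\phi^*(x)=\sup_{z_0\le z\le m(x)}|\phi(x,z)|.
$$
The segments have length at least $d$, so $(\phi^*)^2\le\int_{z_0}^m(d^{-1}|\phi|^2+2|\phi||\phi_z|)\,dz$. Hence
$$
\|\phi^*\|_2^2\le C\,\|\phi\|_{L^2(\Omega(m))}\|\phi\|_{H^1(\Omega(m))}. \tag{5}
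$$
For $u\in\bar S_\kappa$ and $1\le p<\infty$ we also have
$$
\|\phi(\cdot,u)\|_p+\|\phi(\cdot,z_0)\|_p\le C_p\,\|\phi\|_{H^1(\Omega(u))}. \tag{6}
$$
This is the trace embedding of $H^1(D\times(0,d))$ into $L^p(D\times\{0\})$, applied to $\phi(x,u(x)-s)$ and $\phi(x,z_0+s)$.

## 3. Regularity

**Proposition.** *Let $u\in\bar S_\kappa$, $\Omega=\Omega(u)$ and $f\in L^2(\Omega)$. Let $\chi\in H^1_0(\Omega)$ be the weak solution of $\operatorname{div}(\sigma\nabla\chi)=f$. Then $\chi_x$ and $\sigma\chi_z$ belong to $H^1(\Omega)$, and*
$$
\|\chi\|_{H^1}+\|\chi_x\|_{H^1}+\|\sigma\chi_z\|_{H^1}\le C\|f\|_{L^2}.
$$
*Their traces on the graph of $u$ satisfy $\chi_x+u'\,\sigma\chi_z=0$.*

**Proof.** Testing with $\chi$ and using Poincaré's inequality gives $\|\chi\|_{H^1}\le C\|f\|_{L^2}$.

Let $V_0$ consist of the restrictions to $\Omega$ of functions in $C_c^\infty(D\times\mathbb R)$, and let $V$ be its closure in $H^1(\Omega)$. Fix a smooth function $\rho(z)$ that vanishes near $z_0$ and equals $1$ for $z\ge-H$. Put $b(x,z)=u'(x)\rho(z)$. For $Q,\phi\in V$ and $\lambda\ge1$, define
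$$
B(Q,\phi)=\int_\Omega \Big[(aQ)_x\phi_x+aQ_z\phi_z+\lambda aQ\phi+(bQ)_z\phi_x-(bQ)_x\phi_z\Big].
$$

(The motivation, which the proof does not use, is as follows. For $Q=\sigma\chi_z$, the function $\chi_x+bQ$ should vanish on the top and bottom, while $\phi$ vanishes on the sides. Their Jacobian then has integral zero, which formally gives $B(Q,\phi)=\int_\Omega(\chi_{xx}+aQ_z-\lambda\chi)\phi_z$.)

**Step 1: $B$ is bounded and coercive.** For $Q\in V_0$,
$$
\frac{d}{dx}\int_{z_0}^{u}Q^2\,dz=2\int_{z_0}^uQQ_x\,dz+u'\,Q(\cdot,u)^2 .
$$
Integrating from $-L$ and using (5), we get $\sup_x\int_{z_0}^uQ^2\,dz\le C\|Q\|_{L^2}\|Q\|_{H^1}$. Since $|\nabla b|\le C(1+|u''(x)|)$ and $\|u''\|_2\le\kappa$, it follows that
$$
\|Q\nabla b\|_{L^2}^2\le C\|Q\|_{L^2}\|Q\|_{H^1}. \tag{7}
$$
By density, (7) holds on $V$, and $Q\mapsto bQ$ is bounded from $V$ to $H^1(\Omega)$. So $B$ is bounded.

When $\phi=Q$, the two terms $bQ_xQ_z$ cancel:
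$$
B(Q,Q)=\int_\Omega a\big(|\nabla Q|^2+\lambda Q^2\big)+\int_\Omega Q\big[(a_x+b_z)Q_x-b_xQ_z\big].
$$
By (7) and Young's inequality, the last integral has modulus at most
$$
C\|Q\|_{L^2}^{1/2}\|Q\|_{H^1}^{3/2}\le\tfrac12(\inf a)\|Q\|_{H^1}^2+C\|Q\|_{L^2}^2,
$$
with $C$ independent of $\lambda$. Fix $\lambda=\lambda(\kappa)$ so large that $B(Q,Q)\ge\frac12(\inf a)\|Q\|_{H^1}^2$ on $V$ and $\lambda\ge\sup|a\sigma_x|^2$.

Put $\gamma=a(f-\sigma_x\chi_x)-\lambda\chi$, so that $\|\gamma\|_{L^2}\le C\|f\|_{L^2}$. The Lax–Milgram lemma gives $Q\in V$ with
$$
B(Q,\phi)=\int_\Omega\gamma\,\phi_z\quad\text{for all }\phi\in V,\qquad\qquad\|Q\|_{H^1}\le C\|f\|_{L^2}. \tag{8}
$$
We show that $\chi$ coincides with
$$
\xi(x,z)=\int_{z_0}^z(aQ)(x,s)\,ds .
$$

**Step 2: $\xi\in H^1_0(\Omega)$.** The function $\xi$ lies in $H^1(\Omega)$, with $\xi_z=aQ$ and $\xi_x=\int_{z_0}^z(aQ)_x\,ds$. It vanishes on the bottom and on the sides. Its top trace $\tau=\int_{z_0}^uaQ\,dz$ lies in $H^1_0(D)$, and
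$$
\tau'=\int_{z_0}^u(aQ)_x\,dz+u'\,Q(\cdot,u)=\int_{z_0}^u\big[(aQ)_x+(bQ)_z\big]\,dz. \tag{9}
$$
For $Q\in V_0$ these facts follow from Leibniz's rule. In the case of (9), write $\tau=\int_{z_0}^{-H}Q/\sigma_1\,dz+\int_{-H}^uQ\,dz$, which is valid at contact points too. They extend to $V$ by continuity in $Q$.

Take $\phi=\phi(x)\in C_c^\infty(D)$ in (8). By (9), we obtain $\int_D(\tau'\phi'+\lambda\tau\phi)\,dx=0$. Since $\tau\in H^1_0(D)$, this forces $\tau=0$. Hence $\xi\in H_0^1(\Omega)$.

**Step 3: $\xi=\chi$.** Let $\zeta\in C_c^\infty(\Omega)$, extended by zero, and take
$$
\phi(x,z)=-\int_z^\infty\zeta(x,s)\,ds
$$
in (8). This $\phi$ belongs to $V_0$ and vanishes near the top and the sides, while $b$ vanishes near the bottom. The last two terms in the integrand of $B$ are therefore the divergence of the compactly supported field $bQ\,(-\phi_z,\phi_x)$, and they integrate to zero. Applying Fubini's theorem to the first and third terms, we get
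$$
\int_\Omega\big(-\xi_x\zeta_x+aQ_z\zeta-\lambda\xi\zeta\big)=\int_\Omega\gamma\zeta .
$$
Thus, in the sense of distributions,
$$
\xi_{xx}=\gamma+\lambda\xi-aQ_z\in L^2(\Omega). \tag{10}
$$
Put $y=\xi-\chi\in H_0^1(\Omega)$. Since $\sigma\xi_z=Q$,
$$
\operatorname{div}(\sigma\nabla y)=\sigma\xi_{xx}+\sigma_x\xi_x+Q_z-f=\sigma_xy_x+\lambda\sigma y .
$$
Testing with $y$ and using $\lambda\ge\sup|a\sigma_x|^2$ gives
$$
0=\int_\Omega\sigma\big(|\nabla y|^2+a\sigma_x\,yy_x+\lambda y^2\big)\ge\frac12\int_\Omega\sigma\big(|\nabla y|^2+\lambda y^2\big).
$$
So $y=0$.

Consequently $\sigma\chi_z=Q$, $\chi_{xz}=(aQ)_x$, and $\chi_{xx}$ is given by (10). The estimate follows from (8). The top trace of $\chi_x$ is $\int_{z_0}^u(aQ)_x\,dz$, so the boundary identity is (9) with $\tau=0$. ∎

**Proof of (A).** Let $u\in\bar S_\kappa$ and $M=1+\|u\|_\infty$. On the closure of each of the rectangles $\Omega_1$ and $D\times(-H,M)$, the function $h_u$ is $C^1$ with norm at most $C$. Its weak second derivatives in each rectangle are bounded by $C(1+|u''(x)|)$. By (1), the functions $h_u$, $\partial_xh_u$ and $\sigma\partial_zh_u$ are continuous across $z=-H$. All three therefore lie in $H^1(D\times(z_0,M))$, with norm at most $C$. In particular, $f=-\operatorname{div}(\sigma\nabla h_u)$ satisfies $\|f\|_{L^2}\le C$.

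The Lax–Milgram lemma gives a unique solution $\psi_u=h_u+\chi$ of (2), and the Proposition applies to $\chi$. Define
$$
F_u=(P_u,Q_u):=(\partial_x\psi_u,\ \sigma\partial_z\psi_u).
$$
Then
$$
\|\psi_u\|_{H^1(\Omega(u))}+\|F_u\|_{H^1(\Omega(u))}\le C. \tag{11}
$$
We have $\nabla\psi_u=(P_u,Q_u/\sigma_1)$ in $\Omega_1$ and $\nabla\psi_u=F_u$ in $\Omega_2(u)$. This gives both $H^2$ bounds, and hence the equation a.e. The functions $\psi_u$ and $Q_u$ do not jump across the interface because they lie in $H^1(\Omega(u))$. ∎

We record two identities on the graph, valid a.e. in $D$:
$$
Q_u(\cdot,u)=q_u,\qquad (P_u+u'Q_u)(\cdot,u)=(k_x+u'k_w)(\cdot,u). \tag{12}
$$
The first follows by approaching the graph vertically from below. The second is the sum of the boundary identity for $\chi$ and the chain rule for $h_u$.

## 4. The shape derivative

We first prove (D). Fix distinct $u,v\in\bar S_\kappa$ and put
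$$
\theta=v-u,\qquad\delta=\|\theta\|_\infty,\qquad m=\min(u,v),\qquad\omega=\Omega(m).
$$
Note that $\delta\le C$. For $0<r\le L$, the mean value theorem and $\|\theta''\|_2\le2\kappa$ give $\|\theta'\|_\infty\le2\delta/r+2\kappa\sqrt r$. Taking $r$ to be a small fixed multiple of $\delta^{2/3}$, we get
$$
\|m'-u'\|_\infty\le\|\theta'\|_\infty\le C\delta^{1/3}. \tag{13}
$$

**Step 1: Green's formula.** Let $e=\psi_v-\psi_u\in H^1(\omega)$. It vanishes on the sides of $\omega$, because $u(\pm L)=v(\pm L)=0$. For either sign, put $\Psi=\psi_v\pm\psi_u$ and $(P,Q)=F_v\pm F_u$. Then
$$
\int_\omega\sigma\nabla\Psi\cdot\nabla e=\int_D\big[e\,(Q-m'P)\big](x,m(x))\,dx-\int_D[e\,Q](x,z_0)\,dx. \tag{14}
$$
To see this, write $\sigma\nabla\Psi=(P,Q)+((\sigma-1)P,0)$. The first field lies in $H^1(\omega)$, and we integrate it by parts on the Lipschitz domain $\omega$. The second vanishes outside the rectangle $\Omega_1$, and we integrate it by parts there. It gives no boundary term, since it is horizontal and $e=0$ on the sides. The interior terms add up to $-e\operatorname{div}(\sigma\nabla\Psi)=0$.

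Let $\tilde F=(\tilde P,\tilde Q)$ denote $F_v$ on the vertical lines where $v(x)>u(x)$, and $F_u$ on the others. The gap between the two graphs lies above $z=-H$, where $\sigma=1$. In the gap, $\tilde F$ is therefore the gradient of the one potential that is defined there.

Integrate that potential vertically across the gap and use the Dirichlet data. With oriented integrals, we obtain for either sign of $\theta(x)$
$$
e(x,m(x))=\int_{u(x)}^{v(x)}\big(k_w-\tilde Q\big)(x,s)\,ds,\qquad e(x,z_0)=\int_{u(x)}^{v(x)}\ell_w(x,s)\,ds. \tag{15}
$$
Since $|\tilde Q|\le F_u^*+F_v^*$, estimates (5) and (11) give
$$
\|e(\cdot,m)\|_2+\|e(\cdot,z_0)\|_2\le C\delta. \tag{16}
$$

**Step 2: the minus sign gives stability.** Let $N=(F_v-F_u)^*$, with the supremum taken in $\omega$. Use (5) and (11), and then (14) and (16):
$$
\|N\|_2^4\le C\|F_v-F_u\|_{L^2(\omega)}^2\le C\int_\omega\sigma|\nabla e|^2\le C\delta\,\|N\|_2 .
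$$
Thus $\|N\|_2\le C\delta^{1/3}$.

The vertical oscillation of $\tilde F$ across the gap is at most
$$
W=\int_{m}^{\max(u,v)}|\partial_z\tilde F|\,dz .
$$
By Cauchy–Schwarz and (11), $\|W\|_2\le C\delta^{1/2}$. Hence
$$
\|N+W\|_2\le C\delta^{1/3}. \tag{17}
$$
Write $\bar F=(\bar P,\bar Q)=F_u(\cdot,u)$. By the definitions of $N$ and $W$, the following holds for a.e. $x$.

> $(*)$ The vectors $F_u(x,m(x))$, $F_v(x,m(x))$ and $F_v(x,v(x))$, and all values $\tilde F(x,z)$ in the gap, lie within $N(x)+W(x)$ of $\bar F(x)$. Moreover, $|F_v-F_u|(x,z_0)\le N(x)$.

In particular, by (12),
$$
\|q_v-q_u\|_2+\|(Q_v-Q_u)(\cdot,z_0)\|_2\le C\delta^{1/3}.
$$
These traces are bounded in every $L^p(D)$, $p<\infty$, by (6) and (11). The functions $k_x$, $k_w$ and $\ell_w$ are Lipschitz on bounded sets.

Let $Y$ be either $\mathfrak g(v)-\mathfrak g(u)$ or $G(v)-G(u)$. The preceding facts, (13) and Cauchy–Schwarz give $\|Y\|_1\le C\delta^{1/3}$ and $\|Y\|_{2p-1}\le C_p$. Since
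$$
\|Y\|_p^p\le\|Y\|_1^{1/2}\,\|Y\|_{2p-1}^{p-1/2},
$$
this proves (4).

**Step 3: the plus sign gives the derivative.** Splitting each energy into its part in $\omega$ and its part in the gap gives
$$
2\big(J(v)-J(u)\big)=\int_\omega\sigma\nabla(\psi_v+\psi_u)\cdot\nabla e+\int_D\int_u^v|\tilde F|^2\,dz\,dx. \tag{18}
$$
We evaluate the first integral by (14), with $(P,Q)=F_v+F_u$.

For $j=1,2$, let $E_j$ stand for any function with $\|E_j\|_j\le C\delta^{1/3}$. The product of an $E_2$ with a function of $L^2(D)$-norm at most $C$ is an $E_1$. By (13), (15), (17) and $(*)$,
$$
\begin{aligned}
e(\cdot,m)&=\theta\,\big(k_w-\bar Q+E_2\big), &\qquad (Q-m'P)(\cdot,m)&=2(\bar Q-u'\bar P)+E_2,\\
e(\cdot,z_0)&=\theta\,\big(\ell_w+E_2\big), & Q(\cdot,z_0)&=2Q_u(\cdot,z_0)+E_2,
\end{aligned}
$$
and
$$
\int_u^v|\tilde F|^2\,dz=\theta\,\big(|\bar F|^2+E_1\big).
$$
Here and below, $k_x$, $k_w$ and $\ell_w$ are evaluated at $(x,u(x))$. Substituting into (14) and (18), and using $|\theta|\le\delta$, we find
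$$
J(v)-J(u)=\int_D\theta\Big[(k_w-\bar Q)(\bar Q-u'\bar P)+\tfrac12(\bar P^2+\bar Q^2)-\ell_w\,Q_u(\cdot,z_0)\Big]dx+R,
$$
where $|R|\le C\delta^{4/3}$.

Put $\mu=q_u-k_w$. By (12), $\bar Q=k_w+\mu$ and $\bar P=k_x-u'\mu$. The first two terms in the bracket therefore equal
$$
-\mu\big(k_w-u'k_x+(1+u'^2)\mu\big)+\tfrac12(k_x-u'\mu)^2+\tfrac12(k_w+\mu)^2
=-\tfrac12(1+u'^2)\mu^2+\tfrac12(k_x^2+k_w^2).
$$
So the bracket is $G(u)$. This proves (3) and completes the proof of (D). ∎

**Proof of (B) and (C).** We have $\|\theta\|_\infty\le C\|\theta\|_{H^2(D)}$, and $S$ is open in $H^2(D)\cap H_0^1(D)$. By (3), $J$ is Fréchet differentiable on $S$ with derivative $\theta\mapsto\int_DG(u)\theta\,dx$. By (4) with $p=1$, this derivative is continuous. This is (B).

For $u,w\in\bar S$, the segment joining them lies in some $\bar S_\kappa$. Taking $v=u+t(w-u)$ in (3) gives the limit in (C), with error $O(t^{1/3})$. The continuity of $\mathfrak g$ follows from (4). ∎

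## References

These are cited for credit and comparison. The proof does not depend on them.

[CKV] M. Chipot, D. Kinderlehrer, G. Vergara-Caffarelli, *Smoothness of linear laminates*, Arch. Rational Mech. Anal. 96 (1986), 81–96.

[DX] H. Dong, J. Xiong, *Boundary gradient estimates for parabolic and elliptic systems from linear laminates*, arXiv:1312.4219.

[Gr] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[Ha] J. Hadamard, *Mémoire sur le problème d'analyse relatif à l'équilibre des plaques élastiques encastrées*, Mémoires présentés par divers savants à l'Académie des Sciences 33 (1908), no. 4.

[KT] V. Kozlov, J. Thim, *Hadamard asymptotics for eigenvalues of the Dirichlet Laplacian*, arXiv:1809.08580.

[LW1] Ph. Laurençot, Ch. Walker, *Shape derivative of the Dirichlet energy for a transmission problem*, Arch. Ration. Mech. Anal. 237 (2020), 447–496; arXiv:1901.07257.

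[LW2] Ph. Laurençot, Ch. Walker, *$H^2$-regularity for a two-dimensional transmission problem with geometric constraint*, arXiv:2103.07301.

[LW3] Ph. Laurençot, Ch. Walker, *Stationary states to a free boundary transmission problem for an electrostatically actuated plate*, arXiv:2202.10210.

[Le] K. Lemrabet, *Régularité de la solution d'un problème de transmission*, J. Math. Pures Appl. 56 (1977), 1–38.

[Šv] V. Šverák, *On optimal shape design*, J. Math. Pures Appl. 72 (1993), 537–551.
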